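\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill{\vrule width 6pt height 6pt depth 0pt}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\slope}{|\partial\Phi|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

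\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Uniqueness for \boldmath{$L^1$}-gradient flows}

\medskip
\noindent{\LARGE\bf by splitting into monotone evolutions}

\vspace{24pt}
\begin{small}
\noindent{\bf Abstract.} We consider the gradient flow of the energy $\int_\Om F(\nabla u)\,dx$ in the metric of $L^1$, for a convex integrand $F$. Chambolle and Novaga proved existence and left uniqueness open, apart from special cases. We prove first that the flow is unique for continuous initial data, with no smoothness or strict convexity of $F$. This holds in convex domains with Dirichlet or Neumann conditions, and in Lipschitz domains with Dirichlet conditions under standard growth assumptions. As a consequence, the minimizing movement scheme converges without extracting subsequences. The proof traps the flow between two alternating sequences of obstacle problems, which are then compared by means of the Hopf--Lax formula. We finally show that uniqueness fails for general data of finite energy: if $F(\xi)=|\xi|^p/p$ and $p>1$ is close to $1$, there is a radial datum, singular at one point only, with two different flows.
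\end{small}

\section{Introduction}

Gradient flows in $L^1$ describe a collective form of dry friction. A point moves only where the driving force reaches a threshold, and the threshold, which is the same for all points, equals the total speed. These evolutions were studied by Chambolle and Novaga \cite{CN} for the prototype energy
$$
\Phi(u)=\int_\Om F(\nabla u)\,dx ,\qquad F \text{ convex}.
$$
Formally, the flow solves
\begin{equation}\label{e.pde}
|\dv DF(\nabla u)|\le\|\dot u\|_{L^1},\qquad \dot u\,\dv DF(\nabla u)=|\dot u|\,\|\dot u\|_{L^1}.
\end{equation}
In \cite{CN} solutions are obtained by minimizing movements, up to subsequences. Uniqueness is proved there for the Dirichlet energy. It is also proved for strictly convex, superlinear $F$ when the initial datum is a subsolution, in which case the limit is non-decreasing in time. The general case is stated in \cite{CN} as an open question, and it is the subject of this work. (The same paper treats a geometric flow of sets, for which uniqueness may fail.) Let us first review the tools at hand and see where each of them stops.

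A first option is the general theory of curves of maximal slope \cite{AGS}. It provides existence and the energy identity, but its uniqueness results depend on Hilbert-like properties of the metric; see also the recent discussion in \cite{Sh}.

A second option is to view \eqref{e.pde} as a rate-independent system with a decreasing threshold. The uniqueness theorem of Mielke and Theil \cite{MT} requires a uniformly convex energy of class $C^3$ on a Hilbert space. A non-quadratic integral of the gradient does not have this regularity on $H^1$, even when $F$ is smooth.

A third option is the argument of Gigli \cite{Gi}, which Negri and Kimura \cite{NK} applied to gradient flows with a monotonicity constraint. It needs a convex slope. Here the slope is $\|\dv DF(\nabla u)\|_{L^\infty}$, which in general is not convex.

\medskip
Our starting point is a different idea of \cite{NK}. For an autonomous energy, a constraint of monotonicity in time can be replaced by a fixed obstacle, namely the initial datum (see \cite[Proposition 2.8]{NK} and also \cite{AE}). The flow \eqref{e.pde} is not monotone, but it can be split into an upward and a downward evolution, and each of them reduces to an obstacle problem. By alternating the two obstacle problems we build two schemes, one lying above every solution and one lying below. To prove these bounds we adapt further tools of \cite{NK}: unilateral slopes, a posteriori truncation, and Riemann sums in the energy identity.

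It then remains to show that the two schemes have the same limit. To this end we use the inf-convolution with the Legendre transform $F^*$. With parameter $\eps$, it turns the inequality $\dv DF(\nabla w)\le d/s$ into the strictly better inequality $\dv DF(\nabla w)\le d/(s+\eps)$, whatever the integrand. This gain compensates the delay between the two schemes. The inequality belongs to the family of Laplacian comparison theorems; see \cite{OS} for Finsler distances and \cite{MS} for the propagation of Laplacian bounds by the Hopf--Lax semigroup. Our proof of it follows the usual arguments for viscosity solutions \cite{CIL}. Distance functions play a related role in the uniqueness proof for crystalline curvature flow \cite{CMP}.

\medskip
The article is organized according to the regularity of the initial datum. The results are stated in \S\ref{s.main}. In \S\ref{s.slope} we study the slope along an arbitrary flow and prove a comparison with stationary barriers. In \S\ref{s.cont} we prove uniqueness for continuous data. In \S\ref{s.non} we construct two flows starting from the same discontinuous datum. The appendix provides barriers at the boundary.

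\tableofcontents

\section{Setting and statement of the main results}\label{s.main}

Let $\Om\subset\R^d$ be a bounded Lipschitz domain and write $L^1$ for $L^1(\Om)$. We denote minimum, maximum and positive part by $\wedge$, $\vee$ and $[\,\cdot\,]_+$. Throughout,
$$
F:\R^d\to[0,+\infty)\ \text{ is convex},\qquad F(0)=0,\qquad F(\xi)\ge c|\xi|-c'\quad(c>0).
$$
In the \emph{Neumann case} let $X$ be the space of Lipschitz functions on $\overline\Om$. In the \emph{Dirichlet case} let $X$ be the subspace of those vanishing on $\partial\Om$. The energy is defined by relaxation:
$$
\Phi(u)=\inf\Big\{\liminf_{i\to\infty}\int_\Om F(\nabla\phi_i)\,dx:\ \phi_i\in X,\ \phi_i\to u\text{ in }L^1\Big\}.
$$
If $F$ has $p$-growth with $p>1$, this is the usual integral on $W^{1,p}$ or $W^{1,p}_0$. If $F$ has linear growth, it is the functional on $BV$ of \cite{DT}, with a boundary term in the Dirichlet case, as in \cite{CN}.

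The functional $\Phi$ is convex and lower semicontinuous, and its sublevels are compact on bounded subsets of $L^1$. We also recall that $\phi\mapsto\int_\Om F(\nabla\phi)\,dx$ is lower semicontinuous on Lipschitz functions with respect to convergence in $L^1$. The slope is
$$
\slope(u)=\sup_{v\neq u}\frac{[\Phi(u)-\Phi(v)]_+}{\|v-u\|_{L^1}},
$$
with $\slope(u)=+\infty$ if $\Phi(u)=+\infty$.

\begin{definition}\label{d.flow}
Let $\Phi(u_0)<+\infty$. A locally absolutely continuous curve $u:[0,+\infty)\to L^1$, with metric derivative $|u'|$, is an $L^1$-gradient flow starting from $u_0$ if $u(0)=u_0$ and
\begin{equation}\label{e.edi}
\Phi(u(t))+\tfrac12\int_0^t|u'|^2+\slope^2(u)\,ds\le\Phi(u_0)\qquad\text{for every }t\ge0 .
\end{equation}
\end{definition}

By \cite[Corollary 2.4.10]{AGS} the slope of a convex, lower semicontinuous functional is lower semicontinuous, and it is a strong upper gradient. Hence, setting $\lambda(t)=\slope(u(t))$, every flow satisfies
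\begin{equation}\label{e.id}
|u'|=\lambda\ \text{ a.e.},\qquad \Phi(u(t))=\Phi(u_0)-\int_0^t\lambda^2\,ds .
\end{equation}
Flows are obtained from the incremental problems
\begin{equation}\label{e.mm}
u^0=u_0,\qquad u^{n}\in\argmin\big\{\Phi(v)+\tfrac1{2\tau}\|v-u^{n-1}\|_{L^1}^2\big\},\qquad u_\tau(t)=u^{\lfloor t/\tau\rfloor}.
\end{equation}
Precisely, along any sequence $\tau\to0$ a subsequence of $u_\tau$ converges in $L^1$, locally uniformly in time, and the limit is an $L^1$-gradient flow; see \cite[\S2]{CN} and \cite[Theorem 2.3.3]{AGS}.

\subsection[The case $u_0\in C(\overline\Om)$]{The case \boldmath{$u_0\in C(\overline\Om)$}}

We say that $u_0$ is \emph{admissible} if $u_0\in C(\overline\Om)$, $\Phi(u_0)<+\infty$, and one of the following holds:
\begin{itemize}
\item[(a)] we are in the Neumann case and $\Om$ is convex;
\item[(b)] we are in the Dirichlet case, $u_0=0$ on $\partial\Om$, and $\Om$ is convex;
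\item[(c)] we are in the Dirichlet case, $u_0=0$ on $\partial\Om$, and $F(\xi)\ge c|\xi|^p-c'$ for some $p>1$; moreover, either $p>d$ or $F(\xi)\le C(1+|\xi|^p)$.
\end{itemize}
Cases (a) and (b) put no further condition on $F$. They include the total variation, crystalline integrands, the area functional and every $p$-energy.

\begin{theorem}\label{t.uni}
If $u_0$ is admissible there is exactly one $L^1$-gradient flow $u$ starting from $u_0$. Moreover, $u$ is continuous in $[0,+\infty)\times\overline\Om$.
\end{theorem}

In particular, in the Dirichlet case with $F(\xi)\ge c|\xi|^p-c'$ and $p>d$, the flow is unique for all data of finite energy.

\begin{corollary}\label{c.conv}
Let $u_0$ be admissible and let $u$ be its flow. For any choice of the minimizers in \eqref{e.mm}, $u_\tau\to u$ as $\tau\to0$. If $u^n$ are flows with $u^n(0)\to u_0$ in $L^1$ and $\Phi(u^n(0))\to\Phi(u_0)$, then $u^n\to u$. Both convergences hold in $L^1$, locally uniformly in time.
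\end{corollary}

Since the speed in \eqref{e.pde} is non-local, we compare flows at equal slopes rather than at equal times. For $\mu>0$ let $T_u(\mu)$ be the first time at which $\slope(u(t))\le\mu$; it is well defined by Lemma \ref{l.mono} below.

\begin{proposition}\label{p.comp}
If $u$ and $v$ are flows with admissible data $u_0$ and $v_0$, then
$$
u(T_u(\mu))\le v(T_v(\mu))+\max_{\overline\Om}\,[u_0-v_0]_+\qquad\text{for every }\mu>0 .
$$
\end{proposition}

\subsection[The case $u_0\in W^{1,p}_0$]{The case \boldmath{$u_0\in W^{1,p}_0$}}

Continuity of the datum cannot be dropped. This is so even for strictly convex, superlinear integrands, for which each step of \eqref{e.mm} has a unique solution.

\begin{theorem}\label{t.non}
Let $d=2$ and let $\Om$ be the disk of radius $9/4$ centred at the origin. There are $p_0>1$ and a radial function $u_0$, locally Lipschitz in $\overline\Om\setminus\{0\}$, with the following property. If $1<p<p_0$ and $F(\xi)=|\xi|^p/p$, then $u_0\in W^{1,p}_0$ and in the Dirichlet case there are two different $L^1$-gradient flows starting from $u_0$.
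\end{theorem}

Both flows are limits of the scheme \eqref{e.mm} with discrete initial data that converge to $u_0$ in $W^{1,p}_0$. They are therefore generalized minimizing movements in the sense of \cite[Definition 2.0.6]{AGS}.

\subsection{What is not covered}

We do not decide whether the scheme \eqref{e.mm} converges when it starts exactly at the singular datum of Theorem \ref{t.non}. We also do not treat Neumann conditions in non-convex domains, integrands taking the value $+\infty$, or discontinuous data for strongly convex integrands with $d\ge2$.

\section{Energy and unilateral slopes}\label{s.slope}

In analogy with \cite{NK}, define the unilateral slope $\slope_{L^1_+}(u)$ by restricting the supremum in $\slope(u)$ to $v\ge u$. A bound on the unilateral slope is conveniently expressed in the following form, which also allows for non-zero boundary values.

\begin{definition}
Let $\mu\ge0$. A function $w\in L^1$ is a $\mu$-supersolution if
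$$
\Phi(y\wedge w)\le\Phi(y)+\mu\int_\Om[y-w]_+\,dx\qquad\text{for every }y\in L^1 .
$$
It is a $\mu$-subsolution if $\Phi(y\vee w)\le\Phi(y)+\mu\int_\Om[w-y]_+\,dx$ for every $y\in L^1$.
\end{definition}

The class of $\mu$-supersolutions is closed under finite minima (apply the inequality twice) and under limits in $L^1$. Replacing $u$ by $-u$ and $F(\xi)$ by $F(-\xi)$ preserves flows and exchanges the two notions. We will refer to this operation as \emph{reflection}.

\begin{lemma}\label{l.sub}
For $y,w\in L^1$ and $\eta\ge0$ it holds
\begin{equation}\label{e.sub}
\Phi(y\wedge(w+\eta))+\Phi(w\vee(y-\eta))\le\Phi(y)+\Phi(w).
\end{equation}
Consequently, if $\slope_{L^1_+}(w)\le\mu$ then $w+\eta$ is a $\mu$-supersolution.
\end{lemma}

\proof If $y,w\in X$, both functions on the left belong to $X$ and the integrals satisfy \eqref{e.sub} with equality. The general case follows by relaxation. For the last assertion, combine \eqref{e.sub} with $\Phi(w)\le\Phi(w\vee(y-\eta))+\mu\int_\Om[y-\eta-w]_+\,dx$. \qed

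\begin{lemma}\label{l.mono}
Along every flow, $\lambda$ is non-increasing and right-continuous in $[0,+\infty)$, and $t\lambda^2(t)\le\Phi(u_0)$ for $t>0$.
\end{lemma}

\proof Let $\Lambda(t)=\int_0^t\lambda\,ds$. For $0\le a<b$ with $\lambda(a)<+\infty$, identity \eqref{e.id} gives
$$
\int_a^b\lambda^2\,ds=\Phi(u(a))-\Phi(u(b))\le\lambda(a)\,\|u(b)-u(a)\|_{L^1}\le\lambda(a)\big(\Lambda(b)-\Lambda(a)\big).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.conc}
\frac{\Lambda(b)-\Lambda(a)}{b-a}\le\lambda(a).
\end{equation}
For fixed $b$ the left-hand side is locally absolutely continuous in $a\in[0,b)$, and by \eqref{e.conc} its derivative is non-positive. Thus $\Lambda$ is concave. Its right derivative $\Lambda'_+$ is non-increasing, right-continuous and equal to $\lambda$ almost everywhere. At every time we have $\lambda\ge\Lambda'_+$ by \eqref{e.conc}, and $\lambda\le\Lambda'_+$ by lower semicontinuity of the slope. The last assertion now follows from \eqref{e.id}. \qed

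The next proposition says that an obstacle placed above the flow is not crossed until the slope falls to the unilateral slope of the obstacle. The proof replaces the flow by its running maximum, which is monotone in time. It combines the truncation of \cite[\S4.2]{NK} with the Riemann sums of \cite[\S4.4]{NK}; for the latter see also \cite{DFT}.

\begin{proposition}\label{p.bar}
Let $u$ be a flow and let $w$ be a $\mu$-supersolution with $u(a)\le w$. If $b>a$ and $\lambda>\mu$ in $[a,b)$, then $u(b)\le w$. If $\mu=0$, then $u(b)\le w$ for every $b>a$. The analogous statements hold for subsolutions.
\end{proposition}

\proof By continuity in time we may assume $\lambda(b)>\mu$. Choose $a<r_0<\dots<r_N=b$ with mesh $h$, and set $u_i=u(r_i)$ and $\lambda_i=\lambda(r_i)<+\infty$. Define
$$
\bar u=u_0\vee\dots\vee u_N,\qquad y=\bar u\wedge w,\qquad y_i=y\vee u_0\vee\dots\vee u_i
$$
(in this proof only, $u_0$ stands for $u(r_0)$). These functions have finite energy, and $y_N=\bar u$. Since $y_i\ge u_i$,
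$$
\|u_{i+1}\wedge y_i-u_i\|_{L^1}=\|u_{i+1}-u_i\|_{L^1}-\int_\Om(y_{i+1}-y_i)\,dx .
$$
By \eqref{e.sub} and the definition of slope,
$$
\Phi(y_{i+1})-\Phi(y_i)\le\Phi(u_{i+1})-\Phi(u_{i+1}\wedge y_i)\le\Phi(u_{i+1})-\Phi(u_i)+\lambda_i\|u_{i+1}\wedge y_i-u_i\|_{L^1}.
$$
Using \eqref{e.id} we obtain
$$
\Phi(y_{i+1})-\Phi(y_i)+\lambda_i\int_\Om(y_{i+1}-y_i)\,dx\le\int_{r_i}^{r_{i+1}}(\lambda_i-\lambda)\lambda\,ds\le h\lambda_0(\lambda_i-\lambda_{i+1}).
$$
Summing over $i$ yields
$$
\Phi(\bar u)+\lambda(b)\int_\Om(\bar u-y_0)\,dx\le\Phi(y_0)+h\lambda_0^2 .
$$
Next, $u_0\wedge y=u_0\wedge w$. Hence $y_0-y=[u_0-w]_+$ and, by \eqref{e.sub},
$$
\Phi(y_0)\le\Phi(y)+\Phi(u_0)-\Phi(u_0\wedge w).
$$
Finally $\Phi(y)\le\Phi(\bar u)+\mu\int_\Om[\bar u-w]_+\,dx$, because $w$ is a $\mu$-supersolution. Since $\bar u-y=[\bar u-w]_+\ge[u(b)-w]_+$, these estimates give
$$
(\lambda(b)-\mu)\int_\Om[u(b)-w]_+\,dx\le h\lambda_0^2+\lambda(b)\int_\Om[u(r_0)-w]_+\,dx+\Phi(u(r_0))-\Phi(u(r_0)\wedge w).
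$$
Let first $h\to0$ and then $r_0\to a$. As $u(r_0)\wedge w\to u(a)$ and $\Phi(u(r_0))\to\Phi(u(a))$, the upper limit of the right-hand side is non-positive. Thus $u(b)\le w$.

For $\mu=0$, note that $u$ is constant after the first zero of $\lambda$. Subsolutions are treated by reflection. \qed

\begin{lemma}\label{l.cpt}
Let $u^n$ be flows with $u^n(0)\to u_0$ in $L^1$ and $\Phi(u^n(0))\to\Phi(u_0)<+\infty$. Then a subsequence converges in $L^1$, locally uniformly in time, to a flow starting from $u_0$.
\end{lemma}

\proof By \eqref{e.id} the curves are uniformly $\tfrac12$-H\"older continuous and have bounded energy, so the Ascoli--Arzel\`a theorem applies. All terms on the left of \eqref{e.edi} are lower semicontinuous under this convergence. \qed

\section[Solutions for $u_0\in C(\overline\Om)$]{Solutions for \boldmath{$u_0\in C(\overline\Om)$}}\label{s.cont}

In \S\ref{s.obs} and \S\ref{s.alt} we work on a bounded open convex set $K\subset\R^d$, under a constraint $|w|\le\psi$, where $\psi\ge0$ is Lipschitz. The constraint will later take the place of the boundary condition. For an integrand $G$ we write $\I_G(w)=\int_KG(\nabla w)\,dx$.

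\subsection{Obstacle problems for smooth integrands}\label{s.obs}

Let $G\ge0$ be smooth, with $C^{-1}I\le D^2G\le CI$ for some $C>0$. Let $M$ be such that $G(\pm\nabla\psi)\le M$ a.e.\ in $K$, and set $\A=\{w\in H^1(K):|w|\le\psi\}$. For $g\in\A$ and $s>0$ define
\begin{align*}
U_sg&=\argmin\Big\{\I_G(w)+\frac ds\int_Kw\,dx:\ w\in\A,\ w\ge g\Big\},\\
D_sg&=\argmin\Big\{\I_G(w)-\frac ds\int_Kw\,dx:\ w\in\A,\ w\le g\Big\},
\end{align*}
and set $U_0g=D_0g=g$. The minimizers exist and are unique. They represent the upward and the downward evolution from $g$, up to the moment when the threshold equals $d/s$.

For $\eps>0$ let $c_\eps(z)=\eps\,G^*(z/\eps)$. We write $W\preceq_\eps Z$ if
$$
W(x)\le Z(y)+c_\eps(x-y)+\eps M\qquad\text{for a.e. }(x,y)\in K\times K .
$$
We will use two elementary facts.

First, $c_\eps(0)\le0$. Hence, for continuous functions, $W\preceq_\eps Z$ implies $W\le Z+\eps M$.

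Second, $w\preceq_\eps w$ for all $\eps>0$ if and only if $w$ is Lipschitz and $G(\nabla w)\le M$ a.e. Indeed, the ``if'' part is Young's inequality integrated along segments in $K$. Conversely, the choice $\eps=|x-y|$ shows that $w$ is Lipschitz. Then the choice $y=x-\eps z$, with $\eps\to0$, gives $\nabla w\cdot z-G^*(z)\le M$ for all $z$. In particular, $\pm\psi\preceq_\eps\pm\psi$.

\begin{lemma}\label{l.HL}
Let $Z\in\A$, $s\ge0$ and $\eps>0$. If $s>0$, assume that
\begin{equation}\label{e.super}
\int_KDG(\nabla Z)\cdot\nabla\phi+\frac ds\,\phi\;dx\ge0\qquad\text{for }\phi\in H^1(K),\ 0\le\phi\le\psi-Z .
\end{equation}
Define $V(x)=\essinf_{y\in K}\{Z(y)+c_\eps(x-y)\}+\eps M$. Then
\begin{equation}\label{e.super2}
\int_KDG(\nabla V)\cdot\nabla\phi+\frac d{s+\eps}\,\phi\;dx\ge0\qquad\text{for }\phi\in H^1(K),\ 0\le\phi\le[\psi-V]_+ .
\end{equation}
\end{lemma}

\proof Let $Z_*(y)=\lim_{r\to0}\essinf_{K\cap B_r(y)}Z$. This function is lower semicontinuous on $\overline K$, it satisfies $Z_*\le Z$ a.e., and
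$$
V(x)=\min_{y\in\overline K}\{Z_*(y)+c_\eps(x-y)\}+\eps M\qquad\text{for all }x\in\R^d .
$$
Since $D^2c_\eps$ is bounded, $V$ is semiconcave. By Alexandrov's theorem it has a second order expansion at almost every point.

Let $x_0\in K$ be such a point, and let $y_0\in\overline K$ be a corresponding minimizer. Put $\xi=\nabla V(x_0)$, $H=D^2V(x_0)$ and $A=D^2G(\xi)$. The function $c_\eps(\cdot-y_0)$, up to a constant, touches $V$ from above at $x_0$. Therefore
\begin{equation}\label{e.touch}
DG(\xi)=\frac{x_0-y_0}{\eps},\qquad H\le D^2c_\eps(x_0-y_0)=\frac1\eps A^{-1}.
\end{equation}
In particular $\tr(AH)\le d/\eps$.

\step{I} We claim that $\tr(AH)\le d/(s+\eps)$ if $V(x_0)<\psi(x_0)$. We may assume $s>0$. Since $\psi\preceq_\eps\ps\psi$, we have
$$
Z_*(y_0)<\psi(x_0)-c_\eps(x_0-y_0)-\eps M\le\psi(y_0).
$$
Let $\theta=(s+\eps)/s$. In the inequality $Z_*(y)\ge V(x)-c_\eps(x-y)-\eps M$ take $y=y_0+e$ and $x=x_0+\theta e$. This gives
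$$
Z_*(y_0+e)\ge Z_*(y_0)+\xi\cdot e+\tfrac12\,e\cdot N_0e+o(|e|^2),\qquad N_0=\theta^2H-\frac{(\theta-1)^2}{\eps}A^{-1}.
$$
If the claim fails, then
$$
\tr(AN_0)>\frac{d\,\theta^2}{s+\eps}-\frac{d(\theta-1)^2}{\eps}=\frac ds .
$$
Choose $\delta>0$ such that $N=N_0-2\delta I$ still satisfies $\tr(AN)>d/s$, and let $P(y_0+e)=Z_*(y_0)+\xi\cdot e+\frac12e\cdot Ne$. For small $r$ and $0<\kappa<\delta r^2/8$, the following properties hold in $\overline K\cap B_r(y_0)$:
\begin{gather*}
Z_*\ge P+\tfrac\delta2|\cdot-y_0|^2,\qquad P+\kappa<\psi,\qquad \dv DG(\nabla P)>\frac ds,\\
DG(\nabla P)\cdot\nu\le0\quad\text{a.e.\ on }\partial K\cap B_r(y_0),
\end{gather*}
where $\nu$ is the outer normal. The last property is void if $y_0\in K$. If $y_0\in\partial K$, it follows from two facts: $DG(\nabla P(y))=(x_0-y)/\eps+O(r)$ by \eqref{e.touch}, and $(x_0-y)\cdot\nu(y)\le-\dist(x_0,\partial K)$ by convexity of $K$.

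Let $\phi=[P+\kappa-Z]_+$ in $K\cap B_r(y_0)$ and $\phi=0$ elsewhere. This function vanishes outside $B_{r/2}(y_0)$ and is admissible in \eqref{e.super}. It is not identically zero, because $Z_*(y_0)=P(y_0)$. Integration by parts gives
$$
\int_KDG(\nabla P)\cdot\nabla\phi+\frac ds\,\phi\;dx<0 .
$$
Subtracting \eqref{e.super}, we get $\int_{\{\phi>0\}}(DG(\nabla P)-DG(\nabla Z))\cdot(\nabla P-\nabla Z)\,dx<0$. This contradicts the convexity of $G$.

\step{II} Let $z=DG(\nabla V)$. Let $b=d/(s+\eps)$ on $\{V<\psi\}$ and $b=d/\eps$ elsewhere. If $V_\delta$ is a mollification of $V$, then $\nabla V_\delta\to\nabla V$ and $D^2V_\delta\to D^2V$ a.e. Moreover, by semiconcavity,
$$
\dv DG(\nabla V_\delta)=\tr\big(D^2G(\nabla V_\delta)D^2V_\delta\big)
$$
is bounded from above uniformly in $\delta$. Fatou's lemma and Step I give $\dv z\le b$ in the sense of distributions in $K$.

It remains to allow test functions that do not vanish on $\partial K$. Let $\chi_\delta=1\wedge\delta^{-1}\dist(\cdot,\partial K)$. At a.e.\ point $x$ of the layer $K_\delta=\{x\in K:\chi_\delta(x)<1\}$ we have $\nabla\chi_\delta=-\nu/\delta$, where $\nu$ is the outer normal of a supporting hyperplane at distance less than $\delta$ from $x$. By \eqref{e.touch}, $z(x)=(x-y)/\eps$ for some $y\in\overline K$. Hence $z\cdot\nu\ge-\delta/\eps$, that is, $z\cdot\nabla\chi_\delta\le1/\eps$. For non-negative $\phi\in H^1(K)$, testing with $\phi\chi_\delta\in H^1_0(K)$ yields
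$$
\int_K\chi_\delta\,(z\cdot\nabla\phi+b\phi)\,dx\ge-\frac1\eps\int_{K_\delta}\phi\,dx .
$$
Letting $\delta\to0$ gives \eqref{e.super2}. \qed

\begin{lemma}\label{l.int}
Let $W,Z\in\A$ with $W\preceq_\eps Z$. If $s\ge0$ and $0\le\sigma\le s+\eps$, then
$$
U_\sigma W\preceq_\eps U_sZ,\qquad D_sW\preceq_\eps D_\sigma Z .
$$
In particular, $U_s$ and $D_s$ preserve the class of Lipschitz functions $w\in\A$ with $G(\nabla w)\le M$.
\end{lemma}

\proof If $s>0$, then $U_sZ$ satisfies \eqref{e.super} by minimality. Let $V$ be the function associated with $U_sZ$ in Lemma \ref{l.HL}. Since $W\preceq_\eps Z\le U_sZ$, we have $W\le V$. We must show that $w=U_\sigma W\le V$, and we may assume $\sigma>0$.

Let $\phi=[w-V]_+$. Then $w-\phi=w\wedge V$ lies between $W$ and $\psi$, so by minimality
\begin{equation}\label{e.min}
\int_KDG(\nabla w)\cdot\nabla\phi+\frac d\sigma\,\phi\;dx\le0 .
\end{equation}
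The function $\phi$ is also admissible in \eqref{e.super2}. Subtracting the two inequalities and using $\sigma\le s+\eps$ and the strict convexity of $G$, we get $\nabla\phi=0$. Then \eqref{e.min} gives $\phi=0$.

The second assertion follows by reflection. For the last one, take $W=Z$, $\sigma=s$ and $\eps$ arbitrary. \qed

\subsection{Two alternating schemes}\label{s.alt}

We now return to the integrand $F$. Let $g$ be Lipschitz on $K$ with $|g|\le\psi$, and set
\begin{equation}\label{e.M}
M=1+\esssup_K\,\max\{F(\nabla g),F(\nabla\psi),F(-\nabla\psi)\}.
\end{equation}

\begin{proposition}\label{p.alt}
For every $h>0$ there exist functions $W_k,W_k',Z_k,Z_k'$ $(k\ge0)$ on $K$, with absolute value at most $\psi$ and Lipschitz constants depending only on $F$ and $M$, such that:
\begin{itemize}
\item[i)] $W_0'=W_0=g$, $W_1'=W_1$ and $W_{k+1}\ge W_k'$;
\item[ii)] for $k\ge1$ and every Lipschitz $y\le\psi$,
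$$\I_F(y\wedge W_k)\le\I_F(y)+\frac d{kh}\int_K[y-W_k]_+\,dx;$$
\item[iii)] for $k\ge2$ and every Lipschitz $y\le W_k$,
$$\I_F(y\wedge W_k')+\frac d{(k-1)h}\int_K[y-W_k']_+\,dx\le\I_F(y);$$
\item[iv)] $-Z_k$ and $-Z_k'$ satisfy i)--iii) for the datum $-g$ and the integrand $F(-\,\cdot\,)$;
\item[v)] $W_{k+1}\le Z_k'+2hM$ and $W_k'\le Z_{k+1}+2hM$ for all $k\ge0$.
\end{itemize}
\end{proposition}

\proof \textbf{Step I.} Consider first an integrand $G$ as in \S\ref{s.obs}, with $G(\nabla g)\le M$. Let $s_k=[k]_+h$ and $W_0=Z_0=g$, and define
$$
W_k'=D_{s_{k-1}}W_k,\quad W_{k+1}=U_{s_{k+1}}W_k',\qquad\quad Z_k'=U_{s_{k-1}}Z_k,\quad Z_{k+1}=D_{s_{k+1}}Z_k' .
$$
By Lemma \ref{l.int} all these functions are Lipschitz, with gradients in $\{G\le M\}$. Property i) is clear. To get ii) and iii) for $G$, compare the minimizers $w=W_k$ and $w=W_k'$ with the competitor $w\vee y$, and use
$$
\I_G(y\wedge w)+\I_G(y\vee w)=\I_G(y)+\I_G(w).
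$$
Property iv) follows by reflection.

Let us prove v). Write $\preceq$ for $\preceq_{2h}$ and note that $s_{k+1}\le s_{k-1}+2h$. We have $W_0'\preceq Z_0$ and $W_0\preceq Z_0'$. By Lemma \ref{l.int},
\begin{align*}
W_k'\preceq Z_k\quad&\Longrightarrow\quad W_{k+1}\preceq Z_k'\quad\Longrightarrow\quad W_{k+1}'\preceq Z_{k+1},\\
W_k\preceq Z_k'\quad&\Longrightarrow\quad W_k'\preceq Z_{k+1}\quad\Longrightarrow\quad W_{k+1}\preceq Z_{k+1}' .
\end{align*}
By induction the two middle relations hold for all $k$, and they imply v).

\step{II} Choose integrands $G_j$ as in \S\ref{s.obs} that converge locally uniformly to $F$. For instance, mollify the Moreau envelopes of $F$ and add $|\xi|^2/j$. For large $j$, the functions $G_j(\nabla g)$ and $G_j(\pm\nabla\psi)$ are bounded by $M$. By convexity and by the coercivity of $F$, the sets $\{G_j\le M\}$ lie in a ball depending only on $F$ and $M$.

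Hence the functions $W_k^j,\dots$ of Step I are equi-Lipschitz. Along a subsequence they converge uniformly for every $k$. Properties i) and v) pass to the limit. So do ii) and iii), by lower semicontinuity and by the uniform convergence of $G_j$ on bounded sets. In iii) we use the test function $y-\|W_k^j-W_k\|_{L^\infty}$ at level $j$. The same argument gives iv). \qed

\subsection{Comparison principle and uniqueness}

In case (a) let $K=\Om$ and $\psi\equiv L$. In cases (b) and (c) let $K$ be a ball containing $\overline\Om$, let $\psi=L\dist(\cdot,\R^d\setminus\Om)$, and extend the functions of $X$ by zero. The constant $L$ will be chosen large. By Lemma \ref{l.app}, if $u_0$ is admissible and $\eta>0$, then for all large $L$ there are a $0$-supersolution $\overline w$ and a $0$-subsolution $\underline w$ with
\begin{equation}\label{e.B}
-\psi-\eta\le\underline w\le u_0\le\overline w\le\psi+\eta\qquad\text{in }\Om .
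\end{equation}
Given $h>0$ and a flow $u$, set $t^u_0=0$ and $t_k^u=T_u(d/(kh))$ for $k\ge1$.

\begin{lemma}\label{l.trap}
Let $u$ be a flow whose datum satisfies \eqref{e.B}. Let $g\in X$ with $|g|\le\psi$, and consider the functions of Proposition \ref{p.alt}. If $u_0\le g+\eta$, then for all $k\ge0$
$$
u(t^u_k)\le W_k'+\eta,\qquad u(t)\le W_{k+1}+\eta\quad\text{for }t\in[t^u_k,t^u_{k+1}].
$$
If $u_0\ge g-\eta$, then for all $k\ge0$
$$
u(t^u_k)\ge Z_k'-\eta,\qquad u(t)\ge Z_{k+1}-\eta\quad\text{for }t\in[t^u_k,t^u_{k+1}].
$$
\end{lemma}

\proof By reflection it is enough to prove the upper bounds.

\step{I} We transfer ii) and iii) to $\Phi$. We claim that, for $y\in L^1$ of finite energy,
\begin{align}
\Phi(y\wedge(W_k+\eta))&\le\Phi(y)+\frac d{kh}\int_\Om[y-W_k-\eta]_+\,dx&&\text{if }y\le\psi+\eta,\ k\ge1,\label{e.S}\\
\Phi(y\wedge(W_k'+\eta))&\le\Phi(y)-\frac d{(k-1)h}\int_\Om[y-W_k'-\eta]_+\,dx&&\text{if }y\le W_k+\eta,\ k\ge2.\label{e.L}
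\end{align}
Let $\Psi$ denote the upper bound on $y$, that is, $\psi+\eta$ or $W_k+\eta$. Take $\phi_i\in X$ with $\phi_i\to y$ and $\int_\Om F(\nabla\phi_i)\,dx\to\Phi(y)$. Then $\phi_i\wedge\Psi\in X$ converges to $y$, and
$$
\int_\Om F(\nabla(\phi_i\wedge\Psi))\,dx=\int_\Om F(\nabla\phi_i)+F(\nabla\Psi)-F(\nabla(\phi_i\vee\Psi))\,dx .
$$
Since $\phi_i\vee\Psi\to\Psi$, lower semicontinuity shows that the upper limit of this quantity is at most $\Phi(y)$. So we may assume $\phi_i\le\Psi$.

Now apply ii) or iii) to $\phi_i-\eta$. The set $K\setminus\Om$ contributes nothing to the integrals. The functions $\phi_i\wedge(W_k+\eta)$ and $\phi_i\wedge(W_k'+\eta)$ belong to $X$, and the claim follows as $i\to\infty$.

\step{II} By Proposition \ref{p.bar}, $u(t)\le\overline w$ for all $t$. Applying \eqref{e.S} to $y\wedge\overline w$ shows that $(W_k+\eta)\wedge\overline w$ is a $\frac d{kh}$-supersolution.

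We argue by induction. Suppose that $u(t_k^u)\le W_k'+\eta$, which holds for $k=0$. Then $u(t^u_k)\le(W_{k+1}+\eta)\wedge\overline w$. Since $\lambda>d/((k+1)h)$ before the time $t^u_{k+1}$, Proposition \ref{p.bar} gives $u(t)\le W_{k+1}+\eta$ in $[t^u_k,t^u_{k+1}]$.

If $k=0$ the induction step is complete, because $W_1'=W_1$. If $k\ge1$, let $y=u(t^u_{k+1})$ and $w=W_{k+1}'+\eta$. By \eqref{e.L} and the bound on the slope of $y$,
$$
\frac d{kh}\int_\Om[y-w]_+\,dx\le\Phi(y)-\Phi(y\wedge w)\le\frac d{(k+1)h}\int_\Om[y-w]_+\,dx .
$$
Hence $y\le w$. \qed

\noindent\textbf{Proof of Proposition \ref{p.comp}.} Let $m=\max[u_0-v_0]_+$ and $\eta>0$. Choose $g\in X$ with $\|g-v_0\|_{L^\infty}\le\eta$. Choose $L$ so large that $|g|\le\psi$ and \eqref{e.B} holds for both data. Let $M$ be given by \eqref{e.M}, and take any $h>0$ with $2hM\le\eta$.

We have $u_0\le g+m+\eta$ and $v_0\ge g-\eta$. Apply Lemma \ref{l.trap} to $u$, with $m+\eta$ in place of $\eta$, and to $v$. Together with property v) this gives
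\begin{equation}\label{e.key}
\begin{aligned}
u(t)&\le v(t_k^v)+m+3\eta&&\text{for }t\in[t_k^u,t_{k+1}^u],\\
u(t_k^u)&\le v(t)+m+3\eta&&\text{for }t\in[t_k^v,t_{k+1}^v].
\end{aligned}
\end{equation}
Given $\mu>0$, take $h=d/(k\mu)$ with $k$ large. Then $u(T_u(\mu))\le v(T_v(\mu))+m+3\eta$, and $\eta$ is arbitrary. \qed

\noindent\textbf{Proof of Theorem \ref{t.uni}.} Existence was recalled in \S\ref{s.main}. Let $u$ and $v$ be two flows starting from $u_0$, with slopes $\lambda_u$ and $\lambda_v$. By Proposition \ref{p.comp},
$$
u(T_u(\mu))=v(T_v(\mu))\qquad\text{for all }\mu>0 .
$$

We first show that the time parametrizations agree. If $\lambda_u(t)<\mu<\lambda_v(t)$, then $T_u(\mu)\le t<T_v(\mu)$, and therefore
$$
\Phi(u(t))\le\Phi(u(T_u(\mu)))=\Phi(v(T_v(\mu)))\le\Phi(v(t)).
$$
Thus $\lambda_u\ge\lambda_v$ wherever $\Phi(u)>\Phi(v)$. By \eqref{e.id}, the absolutely continuous function $\Phi(u)-\Phi(v)$ has a non-positive derivative a.e.\ on the set where it is positive. It vanishes at $t=0$, so it is non-positive. By symmetry it vanishes identically. Hence $\lambda_u=\lambda_v=:\lambda$, everywhere by Lemma \ref{l.mono}, and $t_k^u=t_k^v=:t_k$.

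Let $\lambda(t)>0$, and let $\eta$ and $h$ be as in the previous proof. Then $t\in[t_k,t_{k+1}]$ for some $k$. Applying \eqref{e.key} to the pairs $(u,v)$ and $(v,v)$, we get
$$
u(t)\le v(t_k)+3\eta\le v(t)+6\eta .
$$
It follows that $u(t)=v(t)$ whenever $\lambda(t)>0$. After the first zero of $\lambda$ both curves are constant, so $u=v$ by continuity.

Finally, for $t\in[t_k,t_{k+1}]$, Lemma \ref{l.trap}, property v) and \eqref{e.key} give $Z_k'-4\eta\le u(t)\le Z_k'+2\eta$. The Lipschitz constant of $Z_k'$ does not depend on $k$. Hence the functions $u(t)$ are equicontinuous on $\overline\Om$. Since $u$ is continuous with values in $L^1$, it is jointly continuous. \qed

Corollary \ref{c.conv} follows from Theorem \ref{t.uni}, the compactness of the discrete solutions, and Lemma \ref{l.cpt}.

\section[Non-uniqueness for $u_0\in W^{1,p}_0$]{Non-uniqueness for \boldmath{$u_0\in W^{1,p}_0$}}\label{s.non}

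In this section we prove Theorem \ref{t.non}. The datum consists of concentric rings of alternating sign which accumulate at the origin. As the threshold decreases, the central disk absorbs the rings two at a time and keeps its sign. Either sign is compatible with the datum.

Here $\slope(u)=\|\Delta_pu\|_{L^\infty}$. Moreover, by convexity, a Lipschitz function $w$ with $w\le0$ on $\partial\Om$ and $\Delta_pw\ge-\mu$ in the weak sense is a $\mu$-subsolution.

\step{I} \emph{The datum.} Let
$$
\rho=\tfrac32,\qquad\gamma=\tfrac65,\qquad\delta=\tfrac1{100},\qquad\alpha=\log\gamma/\log\rho\in(0,1).
$$
Choose a Lipschitz function $\varphi:[\frac32,\frac94]\to[0,1]$ which vanishes at the endpoints and equals $1$ on $[\frac32+\delta,\frac94-\delta]$. Extend it to $(0,+\infty)$ by the rule $\varphi(r/\rho)=-\gamma\,\varphi(r)$, and set $u_0(x)=\varphi(|x|)$. Then $\varphi(1-2\delta)=\gamma^2$ and
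$$
|\varphi(r)|\le-\ell(r),\quad\text{where }\ell(r)=-\gamma^2r^{-\alpha},\qquad\quad|\varphi'(r)|\le Cr^{-\alpha-1}.
$$
We require $(\alpha+1)p<2$, so that $u_0\in W^{1,p}_0$.

For $n\ge0$, let $g_n=u_0$ outside the disk of radius $(1-2\delta)\rho^{-n}$, and let $g_n=(-\gamma)^n\gamma^2$ inside it. These functions are Lipschitz, $\Phi(g_n)\le\Phi(u_0)$, and $g_n\to u_0$ in $W^{1,p}_0$. Let $u^n$ be the flow starting from $g_n$, and let $\lambda^n$ be its slope. By Theorem \ref{t.uni}, $u^n$ is continuous.

\step{II} \emph{Barriers.} Since $(\alpha+1)(p-1)<1$, the flux $r\,\ell'(r)^{p-1}$ is increasing. Hence $\ell_N=\ell(|x|)\vee(-N)$ is Lipschitz and satisfies $\Delta_p\ell_N\ge0$ in $\R^2$.

For an interval $J=[a,b]$ with $0\le a<b$, define the radial function $\beta_J$ by
$$
|\beta_J'|^{p-2}\beta_J'=\sigma(r):=\frac{ab/r-r}{b-a},\qquad\beta_J(\sqrt{ab})=0 .
$$
Then $\beta_J\le0$ and $\Delta_p\beta_J=-2/(b-a)$ in $\R^2\setminus\{0\}$; if $a=0$ this holds in all of $\R^2$. Moreover,
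$$
|\sigma|<1\ \text{ in }(a,b),\qquad\sigma(r)\ge a/r\ \text{ for }r\le a,\qquad\sigma(r)\le-r/b\ \text{ for }r\ge b .
$$
Since $|\beta_J'|=|\sigma|^{1/(p-1)}$, for $p$ close to $1$ we have
\begin{equation}\label{e.beta}
\beta_J\ge-\tfrac1{10}\ \text{ in }J,\qquad 1+\beta_J(r)<\ell(r)\ \text{ whenever }r>0\text{ and }\dist(r,J)\ge\delta .
\end{equation}
(For $r\le a-\delta$ use $-\beta_J(r)\ge\int_r^a(a/s)^{1/(p-1)}\,ds$.) We fix $p_0$ so that, for $1<p<p_0$, we have $(\alpha+1)p<2$ and \eqref{e.beta} holds for the three intervals
$$
J_1=[0,1-3\delta],\qquad J_2=[1-3\delta,\tfrac32+2\delta],\qquad J_3=[\tfrac32+2\delta,\tfrac94-2\delta].
$$
Their lengths satisfy
$$
2/|J_1|<3,\qquad 2/|J_2|>3,\qquad 2/|J_3|<3 .
$$
For $i=1,3$, the function $w_i=(1+\beta_{J_i})\vee\ell_N$ is Lipschitz. Being a maximum of weak subsolutions, it satisfies $\Delta_pw_i\ge-3$. It equals $\ell_N$ wherever $\dist(|x|,J_i)\ge\delta$.

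\step{III} \emph{The sign of the central disk persists.} Fix $n$, and let $\vartheta=\gamma^{p-1}\rho^p>1$. For $0\le k\le n$ let $t_k$ be the first time at which $\lambda^n\le3\vartheta^k$, and set $t_{n+2}=0$. For $0\le k\le n$ with $n-k$ even, consider the rescaled function
$$
v_k(t,x)=(-\gamma)^{-k}u^n(t,\rho^{-k}x),\qquad x\in\rho^k\Om .
$$
A bound $3$ on the $p$-Laplacian in the new variables corresponds to a bound $3\vartheta^k$ in the old ones. We claim that
\begin{equation}\label{e.ind}
v_k(t_{k+2})\ge1\quad\text{in }B_{1-2\delta},
\end{equation}
and that
\begin{equation}\label{e.hold}
v_k(t)\ge\tfrac9{10}\quad\text{in }B_{1-3\delta}\quad\text{for }t\in[t_{k+2},t_k].
\end{equation}
We argue by descending induction on $k$. For $k=n$, \eqref{e.ind} holds because $v_n(0)=\gamma^2$ in $B_{1-2\delta}$.

Assume \eqref{e.ind} for some $k$. For large $N$ we have $\ell_N\le v_k(0)$. By Proposition \ref{p.bar} with $\mu=0$, it follows that $\ell_N\le v_k(t)$ for all $t$. Together with \eqref{e.ind} this gives $w_1\le v_k(t_{k+2})$. We also have $w_3\le v_k(0)$, since $v_k(0)=\varphi(|x|)=1$ wherever $\dist(|x|,J_3)\le\delta$.

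Both $w_1$ and $w_3$ are negative on the boundary of $\rho^k\Om$, and $\lambda^n>3\vartheta^k$ before the time $t_k$. By Proposition \ref{p.bar}, both barriers remain below $v_k$ up to the time $t_k$. By \eqref{e.beta} we obtain \eqref{e.hold}, and also
$$
v_k(t_k)\ge\tfrac9{10}\qquad\text{for }|x|\in J_1\cup J_3 .
$$
At the time $t_k$ we have $\Delta_pv_k\le3$. In the annulus $\{|x|\in J_2\}$, the function $w=\frac45-\beta_{J_2}$ satisfies $\frac45\le w\le\frac9{10}$ and $\Delta_pw>3$. The weak comparison principle in this annulus gives $v_k(t_k)\ge w$ there. Hence
$$
v_k(t_k)\ge\tfrac45>\gamma^{-2}\qquad\text{in }B_{9/4-2\delta}\supset B_{\rho^2(1-2\delta)} .
$$
If $k\ge2$, this is \eqref{e.ind} for $k-2$. The claim is proved.

\step{IV} \emph{Conclusion.} By Lemma \ref{l.cpt}, a subsequence of the $u^n$ with $n$ even converges to a flow $u^+$, and a subsequence with $n$ odd converges to a flow $u^-$. Both start from $u_0$.

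A function in $W^{1,p}_0$ with bounded $p$-Laplacian is bounded, whereas $u_0$ is not. Hence $\slope(u_0)=+\infty$. By Lemma \ref{l.mono} we can fix $t>0$ such that $\slope(u^\pm(t))>3\vartheta$. By lower semicontinuity, $\lambda^n(t)>3\vartheta$ for large $n$ in the two subsequences, that is, $t<t_1\le t_0$.

Choose an integer $m$ with $t\,(3\vartheta^m)^2\ge\Phi(u_0)$. By Lemma \ref{l.mono}, $t\ge t_m$ for every $n\ge m$. Therefore $t\in[t_{k+2},t_k]$ for some $k$ with $0\le k<m$ and $n-k$ even. Now \eqref{e.hold} gives
$$
(-1)^nu^n(t)\ge\tfrac9{10}\qquad\text{in }B_r,\quad r=(1-3\delta)\rho^{-m}.
$$
The radius $r$ does not depend on $n$. In the limit, $u^+(t)\ge\frac9{10}$ and $u^-(t)\le-\frac9{10}$ in $B_r$, so $u^+\neq u^-$. \qed

By Corollary \ref{c.conv}, each $u^n$ is the limit of the scheme \eqref{e.mm} started at $g_n$. A diagonal argument then shows that $u^+$ and $u^-$ are generalized minimizing movements, as stated after Theorem \ref{t.non}.

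\appendix
\section{Barriers at the boundary}

\begin{lemma}\label{l.app}
Let $u_0$ be admissible and $\eta>0$. For all large $L$ there are a $0$-supersolution $\overline w$ and a $0$-subsolution $\underline w$ satisfying \eqref{e.B}.
\end{lemma}

\proof By reflection it is enough to construct $\overline w$.

In case (a) take the constant $\overline w=\|u_0\|_{L^\infty}$. It is a $0$-supersolution by Lemma \ref{l.sub}, applied with $w=0$.

In case (b) take $\overline w=\psi+\eta$, which lies above $u_0$ for large $L$. Since $\Om$ is convex, $\overline w$ is a decreasing limit of finite minima of affine functions $\ell$ with $\ell\ge0$ on $\overline\Om$. It is thus enough to check that each such $\ell$ is a $0$-supersolution. If $\phi\in X$ and $\zeta\in\partial F(\nabla\ell)$, then $\phi\wedge\ell\in X$ and
$$
\int_\Om F(\nabla\phi)-F(\nabla(\phi\wedge\ell))\,dx\ge\zeta\cdot\int_\Om\nabla[\phi-\ell]_+\,dx=0 .
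$$
The conclusion follows by relaxation.

In case (c) choose $g\in X$ with compact support in $\Om$, $g\ge0$ and $g\ge u_0-\eta/2$. Let $w$ minimize $\Phi$ among the functions above $g$. By truncation we may assume $w\le\max g$. Since $\slope_{L^1_+}(w)=0$, Lemma \ref{l.sub} shows that $\overline w=w+\eta/2$ is a $0$-supersolution, and clearly $\overline w\ge u_0$.

It remains to check that $w(x)\to0$ uniformly as $x\to\partial\Om$; then $\overline w\le\psi+\eta$ for large $L$. If $p>d$, this follows from Morrey's embedding. Otherwise $F$ has $p$-growth. Since $\Phi(y\vee0)\le\Phi(y)$ for every $y$, the function $w$ is an unconstrained minimizer in $\Om\setminus\operatorname{supp}g$, with zero values on $\partial\Om$. By De Giorgi's boundary estimate, minimizers of functionals with $p$-growth are H\"older continuous up to a Lipschitz portion of the boundary on which they vanish \cite[Chapter 7]{Giu}. This concludes the proof. \qed

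\end{document}
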